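\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\prf}{\noindent{\it Proof:} }
\newcommand{\qed}{\hspace*{\fill}$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{mlemma}{Main Lemma}
\renewcommand{\themlemma}{}
\newtheorem{example}{Example}

\begin{document}
\title{A spectral gap for quantum multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A product of several Schubert classes on a Grassmannian can be expanded one factor at a time, so each of its coefficients is a weighted count of chains of partitions. The count is the same for every order of the factors, but the chains are not. We show that the chains for different orders are tied together by a sharp inequality, whose constant depends only on the number of factors. It comes from an inequality that holds in every unitary representation of the affine braid group.

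Let $k,l\ge2$ and $n=k+l$. The small quantum cohomology ring of $Gr(l,n)$ is free over ${\bf Z}[q]$ on the Schubert classes $\sigma_\nu$, where $\nu$ runs over the partitions in the $l\times k$ rectangle. Let $\cP$ be the set of partitions $\varrho$ with at most $l$ rows and $\varrho_1-\varrho_l\le k$. Each $\varrho\in\cP$ arises in exactly one way from some $\nu\subset l\times k$ by adding $m\ge0$ rim $n$-hooks, each meeting all of the rows $1,\dots,l$. Put $S_\varrho=q^m\sigma_\nu$. These elements form a ${\bf Z}$-basis, and the coefficients in
\begin{equation}
S_\alpha\cdot S_\beta=\sum_\gamma N_{\alpha\beta}^{\gamma}\,S_\gamma
\end{equation}
are the quantum Littlewood--Richardson numbers.

Bertram, Ciocan-Fontanine and Fulton \cite{BCF} expressed these numbers as alternating sums of classical ones. They also gave a tableau formula for products of special classes $\sigma_a$, and observed that the number of tableaux does not depend on the order of the factors. A positive rule for (1) follows from \cite{BKT} and \cite{BKPT}. Hodges and Yin \cite{HY} have recently given one for the ordinary cohomology of complete flag varieties. Those results describe one coefficient at a time. Ours concerns all the coefficients that enter a long product.

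Fix $r\ge2$, partitions $\lambda,\mu^1,\dots,\mu^r\subset l\times k$, and $\varrho\in\cP$. Let $M$ be the coefficient of $S_\varrho$ in $\sigma_\lambda\sigma_{\mu^1}\cdots\sigma_{\mu^r}$, and assume $M>0$. A \emph{chain} is a permutation $w$ of $\{1,\dots,r\}$, together with a sequence $\lambda=\varrho^0,\varrho^1,\dots,\varrho^r=\varrho$ in $\cP$, whose \emph{weight}
\begin{equation}
\prod_{i=1}^r N_{\varrho^{i-1},\,\mu^{w(i)}}^{\varrho^i}
\end{equation}
is not zero. For each $w$ the weights add up to $M$. Dividing by $r!\,M$ makes them a probability measure on the set of chains.

For $1\le i<r$, let $E_i$ be the conditional expectation that forgets $\varrho^i$ and the order of the two numbers $w(i),w(i+1)$. Set
\begin{equation}
L=\sum_{i=1}^{r-1}(1-E_i),\qquad \gamma_r=1-\cos\frac{\pi}{r}.
\end{equation}
The operator $L$ is positive semidefinite and kills the constants. Its \emph{gap} is its least eigenvalue on functions of mean zero.

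The number $M$ is also the dimension of a space of conformal blocks for $SU(l)$ at level $k$. The pure braid group on $r+1$ strands acts on this space, as recalled in Section 3. Let $e$ be the dimension of the commutant of this action.

\begin{theorem}
{\rm (A)} The number $\gamma_r$ is an eigenvalue of $L$. At most $e$ eigenvalues, counted with multiplicity and including $0$, are smaller than $\gamma_r$. In particular the gap equals $\gamma_r$ if $e=1$.

{\rm (B)} If more than $(l-1)k$ of the factors $\sigma_{\mu^j}$ equal $\sigma_1$, then $e=1$, whatever the other factors are.

{\rm (C)} Suppose the factors are $\sigma_{a_1},\dots,\sigma_{a_{r-1}},\sigma_1$, with $1\le a_j<k$. Suppose also that, for each $j$, the coefficient of $S_\varrho$ stays positive when $\sigma_{a_j}\sigma_1$ is replaced by $\sigma_{a_j+1}$. Then $e=1$.
\end{theorem}

In cases (B) and (C), therefore, every function $f$ on chains satisfies
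\begin{equation}
\Bigl(1-\cos\frac\pi r\Bigr)\operatorname{Var}(f)\le\sum_{i=1}^{r-1}\|f-E_if\|^2,
\end{equation}
and the constant cannot be improved. It does not involve $k$, $l$, the degree in $q$, or the partitions. It is the gap for shuffling $r$ cards by adjacent transpositions, so carrying the partitions along with the cards costs nothing. Since $\gamma_r\ge4/r^2$, the Markov chain that picks $i$ at random and resamples what $E_i$ forgets is within $\epsilon$ of equilibrium after $\frac14r^3\log(r!\,M/\epsilon)$ steps.

The braid group inequality is Theorem 2.1. It gives (A) for the fusion rules of any unitary ribbon fusion category, and so for the Verlinde algebra of every simple Lie algebra at every level.

The closest earlier results we know are those of Bubley and Dyer \cite{BD} and Wilson \cite{Wi}. They treat linear extensions of a poset by coupling, and this covers the standard tableaux that arise when every factor is $\sigma_1$. Signature conditions of Hodge type were used to prove spectral gaps in \cite{ALOV} and \cite{LLO}. Our Main Lemma is a Hodge index theorem with coefficients in a unitary local system, in the spirit of Nori's weak Lefschetz theorem \cite{N}. The passage from angles between subspaces to a gap is due to Fannes, Nachtergaele and Werner \cite{FNW}, Dymara and Januszkiewicz \cite{DJ}, and Kassabov \cite{K}. Irreducibility when all strands carry the vector representation is due to Wenzl \cite{W1}, and for $SU(2)$ there are general results in \cite{KS}.

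We do not give a new rule for, or a way to approximate, a single number $N_{\alpha\beta}^\gamma$. Nor do we determine all cases in which $e=1$. Example 1 shows that (4) can fail without some hypothesis.

\section{The braid inequality}

Let $B_r$ be the fundamental group of the space of unordered sets of $r$ distinct points in ${\bf C}^*$. As base point take real numbers $0<z_1<\dots<z_r$. The group is generated by the half twists $s_i$, which exchange $z_i$ and $z_{i+1}$, and the loops $x_i$, in which $z_i$ goes once round the circle $|z|=z_i$. The $x_i$ commute with each other, and
\[
s_ix_is_i=x_{i+1},\qquad s_ix_j=x_js_i\quad(j\ne i,i+1).
\]
Put $\Lambda=\langle x_1,\dots,x_r\rangle$ and $\Gamma_i=\langle\Lambda,s_i\rangle$. We write $\cH^\Gamma$ for the vectors fixed by a group $\Gamma$.

\begin{theorem}
Let $\cH$ be any unitary representation of $B_r$, of finite or infinite dimension. For every $v\in\cH^\Lambda$,
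\[
\sum_{i=1}^{r-1}\dist(v,\cH^{\Gamma_i})^2\ \ge\ \gamma_r\,\dist(v,\cH^{B_r})^2 .
\]
\end{theorem}

The essential case is that of three strands.

\begin{mlemma}
Let $\cH$ be a unitary representation of $B_3$. If $a\in\cH^{\Gamma_1}$ and $b\in\cH^{\Gamma_2}$ are orthogonal to $\cH^{B_3}$, then $|\langle a,b\rangle|\le\frac12\|a\|\,\|b\|$.
\end{mlemma}

\prf Since $a$ and $b$ may be rescaled, it is enough to prove
\begin{equation}
4\re\langle a,b\rangle\le\|a\|^2+\|b\|^2 .
\end{equation}
This inequality is additive over orthogonal sums of representations. We may pass to the fixed space of the central element $x_1x_2x_3$, which contains $a$ and $b$.

On the vectors fixed by the pure braids, $B_3$ acts through the symmetric group $\mathfrak S_3$. There $a$ and $b$ have no trivial or sign component. In the reflection representation the two mirrors meet at the angle $\pi/3$, so (5) holds on this summand. We may therefore assume that no nonzero vector is fixed by the pure braids.

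The representation defines an $\mathfrak S_3$-equivariant flat bundle of Hilbert spaces on the space of ordered triples of distinct points of ${\bf C}^*$. Rotating all three points gives the loop $x_1x_2x_3$, so the bundle descends to the quotient $U$ by scaling. It has no nonzero flat section. Marking $0$ and $\infty$ identifies $U$ with $M_{0,5}$. Let $X=\overline M_{0,5}$.

For a proper nonempty subset $I$ of $\{1,2,3\}$, let $D_I\subset X$ be the boundary curve on which $0$ and the $z_i$, $i\in I$, are separated from the other points. These six curves form a hexagon. Each has self-intersection $-1$. Two distinct ones have intersection number $1$ if their index sets are nested, and $0$ otherwise. The ratios $z_i/z_j$ are morphisms $X\to{\bf P}^1$, and
\[
N_I=\{\,|z_i/z_j|<1\ \hbox{ for all } i\in I,\ j\notin I\,\}
\]
is an open neighborhood of $D_I$. The sets $N_I$ and $N_J$ meet only if $I$ and $J$ are nested. The six overlaps cut out on $U$ the six connected chambers $|z_{w(1)}|<|z_{w(2)}|<|z_{w(3)}|$.

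The braids that keep $|z_1|,|z_2|<|z_3|$ form the group $\Gamma_1$. Hence $a$ extends to a flat section over $N_{\{1,2\}}\cap U$, invariant under the transposition $(12)$. In the same way $b$ extends to a flat section over $N_{\{1\}}\cap U$, invariant under $(23)$. Translating by $\mathfrak S_3$ gives flat sections $v_I$ over all the sets $N_I\cap U$. On each chamber the two sections that are defined have inner product $\langle a,b\rangle$.

Choose a Hermitian metric on $\mathcal O(D_I)$ whose canonical section has norm one outside a compact subset of $N_I$. Its Chern form $\theta_I$ is a closed real $(1,1)$-form supported in $N_I$. Then $\alpha=\sum_I\theta_Iv_I$ is a closed $(1,1)$-form on $U$ with values in the flat bundle. Write $\langle\alpha\wedge\alpha\rangle$ for the wedge product combined with the Hermitian product. The intersection numbers above give
\begin{equation}
\int_U\langle\alpha\wedge\alpha\rangle=-3\|a\|^2-3\|b\|^2+12\re\langle a,b\rangle .
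\end{equation}
It remains to show that this integral is at most zero.

Give $U$ a K\"ahler metric of Poincar\'e type (see \cite{Z}). It is complete, has finite volume, and dominates a smooth metric on $X$. So $\alpha$ is bounded, and hence square integrable. For any bundle-valued $(1,1)$-form $\beta=i\sum\beta_{jh}\,du_j\wedge d\bar u_h$, written in a unitary coframe, one has
\[
\langle\beta\wedge\beta\rangle=\Bigl(\|\operatorname{tr}\beta\|^2-\sum_{j,h}\|\beta_{jh}\|^2\Bigr)\,d\mathrm{vol},
\qquad \operatorname{tr}\beta=\beta_{11}+\beta_{22}.
\]
Take $\beta=\alpha+i\partial\bar\partial f$, with $f$ a smooth section of compact support. By Stokes' theorem, replacing $\alpha$ by $\beta$ does not change (6). Since the metric is K\"ahler, $\Delta f=\operatorname{tr}(i\partial\bar\partial f)$ is a nonzero constant multiple of the Laplacian of $f$. Thus
\begin{equation}
\int_U\langle\alpha\wedge\alpha\rangle\le\|\operatorname{tr}\alpha+\Delta f\|_{L^2}^2 .
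\end{equation}

We claim that the sections $\Delta f$ are dense in $L^2$. Let $u\in L^2$ be orthogonal to all of them. In a local flat orthonormal frame the coordinates of $u$ are harmonic, and summing the interior estimates over the coordinates shows that $u$ is smooth. For a real function $\chi$ of compact support, integration by parts gives
\[
\int\chi^2\|du\|^2\le4\int|d\chi|^2\|u\|^2 .
\]
By completeness, $\chi$ can be taken equal to $1$ on any given compact set, with $|d\chi|$ uniformly as small as we like. So $u$ is flat, and therefore zero.

The right side of (7) can thus be made arbitrarily small, and (6) gives (5). \qed

\begin{lemma}
Let $P,P'$ be orthogonal projections, and put $Q=1-P$, $Q'=1-P'$. Suppose $|\langle a,b\rangle|\le\frac12\|a\|\|b\|$ whenever $a\in\operatorname{im}P$ and $b\in\operatorname{im}P'$ are orthogonal to $\operatorname{im}P\cap\operatorname{im}P'$. Then for every $v$,
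\[
\re\langle Qv,Q'v\rangle\ge-\tfrac12\|Qv\|\,\|Q'v\| .
\]
\end{lemma}

\prf We may assume that the two images meet in zero. Their sum is then closed, so $v=u+a+b$, with $a\in\operatorname{im}P$, $b\in\operatorname{im}P'$, and $u$ orthogonal to both images. The sums $Qv=u+Qb$ and $Q'v=u+Q'a$ are orthogonal, and
\[
\langle Qv,Q'v\rangle=\|u\|^2-\langle Qb,QP'a\rangle .
\]
The operator $T=PP'P$ satisfies $0\le T\le\frac14$. Hence
\[
\|QP'a\|^2=\langle T(1-T)a,a\rangle\le\tfrac14\langle(1-T)a,a\rangle=\tfrac14\|Q'a\|^2 ,
\]
and the Cauchy--Schwarz inequality finishes the proof. \qed

\noindent{\it Proof of Theorem 2.1:} Let $P_i$ be the orthogonal projection of $\cH^\Lambda$ onto $\cH^{\Gamma_i}$, and put $Q_i=1-P_i$.

The group $\langle x_i,s_i\rangle$ contains $x_{i+1}$ and commutes with the remaining $x_j$. So $P_i$ is the restriction to $\cH^\Lambda$ of the projection onto the fixed space of that group. If $|i-j|\ge2$, these groups commute. Then $Q_i$ and $Q_j$ commute, and $Q_iQ_j\ge0$.

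For adjacent indices, $B_3$ acts through the braids in an annulus containing $z_i,z_{i+1},z_{i+2}$. It preserves the subspace fixed by the other $x_j$. The Main Lemma, applied to this subspace, shows that $P_i$ and $P_{i+1}$ satisfy the hypothesis of Lemma 1.

Put $H=\sum Q_i$ and $d_i=\|Q_iv\|$. Then
\[
\|Hv\|^2\ \ge\ \sum_{i=1}^{r-1}d_i^2-\sum_{i=1}^{r-2}d_id_{i+1}\ \ge\ \gamma_r\sum_{i=1}^{r-1}d_i^2=\gamma_r\langle Hv,v\rangle ,
\]
because the Cartan matrix of type $A_{r-1}$ has least eigenvalue $2\gamma_r$. So $H^2\ge\gamma_rH$, and the spectrum of $H$ misses the interval $(0,\gamma_r)$. The kernel of $H$ is $\cH^{B_r}$, and the theorem follows. \qed

\section{Conformal blocks}

Let $\cC$ be the unitary modular category of $SU(l)$ at level $k$ (see \cite{BK}, \cite{W2}). Write $c_{A,B}$ for its braiding and $m_{A,B}=c_{B,A}c_{A,B}$ for the double braiding. Put $\zeta^t=\exp(2\pi it/n)$. The \emph{content} of a box $b$ in row $i$ and column $j$ is $c(b)=j-i$. We use three standard facts.

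\begin{itemize}
\item[(i)] The simple objects are the $V_\alpha$, $\alpha\in\cP$. Two are isomorphic exactly when the partitions differ by columns of height $l$. The product $V_\alpha\otimes V_\beta$ is the sum of the $V_\gamma$, $|\gamma|=|\alpha|+|\beta|$, with the multiplicities $N_{\alpha\beta}^\gamma$ of (1). (Compare \cite{GW} with the rim hook rule of \cite{BCF}; see also \cite{P}.)
\item[(ii)] Let $V=V_{(1)}$. On the summand of $V_\alpha\otimes V$ obtained by adding a box $b$, the double braiding is the scalar $\zeta^{c(b)-|\alpha|/l}$.
\item[(iii)] The algebra $\End(V^{\otimes N})$ is generated by the braidings of adjacent factors \cite{W1}.
\end{itemize}

For each permutation $w$, the Hilbert space
\[
{\bf V}_w=\Hom\bigl(V_\varrho,\ V_\lambda\otimes V_{\mu^{w(1)}}\otimes\cdots\otimes V_{\mu^{w(r)}}\bigr)
\]
has dimension $M$. Regard the origin of ${\bf C}$ as a strand labelled $V_\lambda$. Then $B_r$ acts unitarily on $\bigoplus_w{\bf V}_w$. The element $s_i$ braids the $i$th and $(i+1)$st of the $r$ factors. The element $x_i$ is the double braiding of the $i$th factor with everything to its left. The pure braids preserve each ${\bf V}_w$, and $e$ is the dimension of their commutant on any one of these spaces.

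\medskip
\noindent{\it Proof of Theorem 1.1 {\rm(A)}:} Let $B_r$ act by conjugation on
\[
\cH=\bigoplus_w\End({\bf V}_w),\qquad \langle T,T'\rangle=\frac{1}{r!\,M}\sum_w\operatorname{tr}(T_wT_w'^{\,*}).
\]
An invariant vector is determined by one of its components, which can be any element of the commutant. So $\dim\cH^{B_r}=e$.

For a chain $u=(w;\varrho^0,\dots,\varrho^r)$, consider the projections onto the $V_{\varrho^i}$-isotypic parts of the partial products $V_\lambda\otimes V_{\mu^{w(1)}}\otimes\cdots\otimes V_{\mu^{w(i)}}$. They commute, and their product is an orthogonal projection $p_u\in\End({\bf V}_w)$ whose rank is the weight (2). The $p_u$ are mutually orthogonal and add up to the identity. So $f\mapsto\sum f(u)p_u$ embeds the functions on chains isometrically in $\cH$, and sends the constants to the scalars.

By the balancing identity, $x_i$ acts on the image of $p_u$ as a scalar, namely a ratio of twists. Thus every $f$ lies in $\cH^\Lambda$. By naturality, $s_i$ intertwines the isotypic projections of all partial products except the $i$th. Thus $E_if\in\cH^{\Gamma_i}$. Theorem 2.1 now gives
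\begin{equation}
\langle Lf,f\rangle=\sum_i\|f-E_if\|^2\ge\sum_i\dist(f,\cH^{\Gamma_i})^2\ge\gamma_r\dist(f,\cH^{B_r})^2 .
\end{equation}
The functions orthogonal to $\cH^{B_r}$ have codimension at most $e$. The bound on the number of small eigenvalues follows from the minimax principle.

Because quantum multiplication is commutative, the two orders of $w(i),w(i+1)$ are equally likely given the data that $E_i$ retains. If $f=g(j)$ depends only on the position $j=w^{-1}(1)$, it follows that
\[
Lf=g(j)-\tfrac12\bigl(g(j-1)+g(j+1)\bigr),
\]
where $g(0)=g(1)$ and $g(r+1)=g(r)$. As in \cite{Wi}, the function $g(j)=\cos\bigl(\pi(j-\frac12)/r\bigr)$ has eigenvalue $\gamma_r$. \qed

This proof used no special property of $\cC$. It applies to any simple objects of a unitary ribbon fusion category, with the fusion multiplicities in (2).

Part (B) does use modularity, through the following lemma.

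\begin{lemma}
Let $Y=Y_0\otimes\cdots\otimes Y_h$ be a product of simple objects, and let $t\in\End(Y)$. Suppose that $t\otimes1_V$ commutes with $1\otimes m_{C,V}$ for each of the objects $C=Y_j\otimes\cdots\otimes Y_h$, $1\le j\le h$. Then $t$ is a scalar.
\end{lemma}

\prf Fix $j$ and write $Y=A\otimes C$. Consider the objects $W$ for which $t\otimes1_W$ commutes with $1_A\otimes m_{C,W}$. They are closed under sums and summands. They are also closed under tensor products, since
\[
m_{C,W\otimes W'}=(m_{C,W}\otimes1)\,(1\otimes c_{W',W})\,(m_{C,W'}\otimes1)\,(1\otimes c_{W',W})^{-1}.
\]
Every simple object occurs in a power of $V$, so every $W$ has this property.

By naturality, $t$ is compatible with $c_{A\otimes C,W}$. It is therefore compatible with the half braiding
\[
c_{A\otimes C,W}\,(1_A\otimes m_{C,W})^{-1}=(c_{A,W}\otimes1_C)(1_A\otimes c_{W,C}^{-1}).
\]
This says that $t$ is an endomorphism of the image of $A\boxtimes C$ in the Drinfeld center of $\cC$. For a modular category, the functor from $\cC\boxtimes\cC^{\rm rev}$ to the center is an equivalence \cite{M}. Hence $t\in\End(A)\otimes\End(C)$.

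For $j=1$ this gives $t=1_{Y_0}\otimes t_1$. Suppose that $t=1\otimes t_j$, with $t_j\in\End(Y_j\otimes\cdots\otimes Y_h)$ and $j<h$. Apply the result for the cut after $Y_j$, and take the partial trace over $Y_0\otimes\cdots\otimes Y_{j-1}$. This gives $t_j=1_{Y_j}\otimes t_{j+1}$. Finally $t_h\in\End(Y_h)$ is a scalar. \qed

\noindent{\it Proof of Theorem 1.1 {\rm(B)}:} Order the factors so that the last $N$ are $\sigma_1$, where $N>(l-1)k$. Let $Y$ be the tensor product of $V_\varrho^*$, $V_\lambda$, and the first $r-N$ factors. Then
\[
{\bf V}=\Hom({\bf 1},Y\otimes V^{\otimes N})
\]
is the space of conformal blocks for this order. Let $T$ commute with the pure braids on it.

By (ii), $m_{V,V}$ takes different values on the two summands of $V\otimes V$. So $c_{V,V}$ is a polynomial in $m_{V,V}$, and by (iii) $T$ commutes with $\End(V^{\otimes N})$. In the decomposition over simple objects $K$,
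\[
{\bf V}=\bigoplus_K\Hom(K^*,Y)\otimes\Hom(K,V^{\otimes N}),
\]
$T$ therefore acts only on the first factors. So $T$ is induced by some $t\in\End(Y)$.

We claim that $\End(Y\otimes V)$ acts faithfully on ${\bf V}$. Write a simple summand of $Y\otimes V$ as $V_\kappa^*$, with $\kappa_l=0$. Then $|\kappa|\le(l-1)k\le N-1$. Since ${\bf V}\ne0$, we also have $|\kappa|\equiv N-1$ modulo $l$. Now $V_\kappa$ occurs in $V^{\otimes|\kappa|}$, and the unit occurs in $V^{\otimes l}$. So $V_\kappa$ occurs in $V^{\otimes(N-1)}$, which proves the claim.

The operators $1\otimes m_{C,V}$ of Lemma 2 act on ${\bf V}$ as pure braids. By faithfulness they commute with $t\otimes1_V$. So $t$ is a scalar. \qed

\begin{example}
{\rm Take $l=2$, $k=4$, $\lambda=(2)$, three factors $\sigma_2$, and $S_\varrho=q\sigma_2$. By the quantum Pieri rule \cite{B}, $M=5$. For each order, the pairs $(S_{\varrho^1},S_{\varrho^2})$ are
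\[
(\sigma_4,\sigma_{42}),\quad(\sigma_{22},\sigma_{42}),\quad(\sigma_{31},\sigma_{42}),\quad(\sigma_{31},\sigma_{33}),\quad(\sigma_{31},q),
\]
each of weight one. Let $f+\frac35$ be the indicator of $S_{\varrho^1}=\sigma_{31}$, and let $g+\frac35$ be the indicator of $S_{\varrho^2}=\sigma_{42}$. Then
\[
E_1g=g,\qquad E_2f=f,\qquad E_1f=-\tfrac23g,\qquad E_2g=-\tfrac23f .
\]
So $f-g$ has eigenvalue $\frac13$, which is less than $\gamma_3=\frac12$. Thus (4) fails here. Part (A) then shows, from the multiplication table alone, that this five-dimensional representation of the pure braid group is reducible.}
\end{example}

\section{Quantum Kostka numbers}

When all the factors are special classes, $M$ is a quantum Kostka number of \cite{BCF}, and every chain has weight one. Put $s=r-1$. The following is part (C) of Theorem 1.1.

\begin{proposition}
Let the factors be $\sigma_{a_1},\dots,\sigma_{a_s},\sigma_1$, with $1\le a_j<k$. Suppose that $S_\varrho$ occurs in $\sigma_\lambda\,\sigma_{a_j+1}\prod_{t\ne j}\sigma_{a_t}$ for every $j$. Then the pure braid group acts irreducibly on the conformal blocks.
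\end{proposition}

We prove this with two lemmas. The factors $\sigma_{a_1},\dots,\sigma_{a_s}$ are kept in this order, and only the last factor $\sigma_1$ is moved among them. We call the box that it adds the \emph{free box}.

Following \cite{P}, extend each $\alpha\in\cP$ to a periodic diagram by setting $\alpha_{i+l}=\alpha_i-k$. Boxes are added, removed and counted modulo this period. The \emph{residue} of a box is its content modulo $n$. The quantum Pieri rule says that $\sigma_aS_\alpha$ is the sum of the $S_\beta$ for which $\beta/\alpha$ is a horizontal strip of $a$ boxes in the periodic sense.

In such a strip, the residues in each nonempty row form an interval of ${\bf Z}/n$. These intervals are disjoint, and they miss the $l$ distinct residues $\alpha_i-i$. The interval of row $i$ begins at $\alpha_i-i+1$. In particular, $\beta$ is determined by $\alpha$ and the residues of the strip.

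A \emph{$j$-block} is a sequence $A=(A_0,\dots,A_s)$ in $\cP$, from $\lambda$ to $\varrho$, with two properties. For $t\ne j$, the shape $A_t/A_{t-1}$ is a horizontal strip of $a_t$ boxes. The class $S_{A_j}$ occurs in $S_{A_{j-1}}\sigma_{a_j}\sigma_1$. A block can be refined to a chain with the free box just before the $j$th strip, or just after it. We call these its \emph{early} and \emph{late} chains. There are two kinds of block.

\begin{itemize}
\item The block is \emph{flat} if $A_j/A_{j-1}$ is a horizontal strip. The free box of an early chain is then the left end of any nonempty row of this strip. That of a late chain is any right end.
\item Otherwise the block is \emph{bent}. Exactly one column of $A_j/A_{j-1}$ then has two boxes. There is one early chain, whose free box is the upper of the two, and one late chain, whose free box is the lower.
\end{itemize}

For $j<s$, a late chain of a $j$-block is an early chain of a $(j+1)$-block. The passage from the first block to the second removes a box from $A_j$. We call it a \emph{forward move}, and its inverse a \emph{backward move}. The hypothesis of the proposition says that there is a flat $j$-block for every $j$.

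\begin{lemma}
Any two blocks are joined by a sequence of moves.
\end{lemma}

\prf Call two blocks equivalent if they are so joined. Every class contains a flat block. Otherwise the moves from a bent block, in both directions, would pass through $s$ bent blocks. Their two-box columns would fit together into a column of $s+1$ boxes in $\varrho/\lambda$. This is impossible, since a flat block divides $\varrho/\lambda$ into $s$ horizontal strips.

Let $d(A,B)$ be the total number of boxes in the symmetric differences of $A_t$ and $B_t$, for $0\le t\le s$. Let $B$ be flat. We make two observations.

\medskip
\noindent{\bf Claim 1.} A move that decreases the distance to $B$ can be continued, if necessary, to a flat block, with the distance decreasing at each step.

\medskip
Suppose a forward move removes from $A_j$ a box $b\notin B_j$, and the new block is bent. Then the box $b'$ below $b$ lies in $A_{j+1}$. It does not lie in $B_{j+1}$, because $B_{j+1}/B_j$ is a horizontal strip. So $j+1<s$, and the next forward move removes $b'$ and decreases the distance again. Backward moves are treated in the same way, using the box above $b$.

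\medskip
\noindent{\bf Claim 2.} If $A$ is a flat $j$-block and $A_j/A_{j-1}$ is not contained in $B_j/B_{j-1}$, then some move from $A$ decreases the distance to $B$.

\medskip
Take a row containing a box of the first strip that is not in the second. Either the right end of this row of $A_j/A_{j-1}$ lies outside $B_j$, or its left end lies in $B_{j-1}$. In the first case move the right end forward. In the second move the left end backward.

\medskip
If $B$ is a flat $t$-block, Claim 2 applies whenever $j\ne t$, since the first strip is then the larger. So every class contains a flat $t$-block for every $t$.

Suppose there is more than one class. Choose inequivalent flat blocks $A$ and $B$ at the least possible distance $d_0$. By the two claims, any inequivalent flat blocks at distance $d_0$ have the same index $j$ and the same strip at that index. So the same boxes can be moved in both.

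Make the same move in both blocks. The distance remains $d_0$. Suppose one of the new blocks is bent and the other flat. The next move of the bent one, in the same direction, then decreases the distance, and Claim 1 contradicts the choice of $d_0$. So the new blocks are both flat, or both bent with the same two-box column. In either case they again allow the same moves. By induction, every sequence of moves from $A$ can be copied from $B$, and the two blocks are flat at the same times.

Copied moves do not change the vectors $A_t-B_t\in{\bf Z}^l$. For each $t$ we can move $A$ to a flat $t$-block, where the two strips agree. Hence $A_t-B_t=A_{t-1}-B_{t-1}$ for every $t$. Since $A_0=B_0$, we get $A=B$, a contradiction. \qed

Each chain $u$ determines a line, the image of $p_u$. For a $j$-block $A$, let ${\bf V}_A$ be the sum of the lines of its late chains. The braid $s_j$ carries it onto the sum of the lines of its early chains. So ${\bf V}_A$ is preserved by the pure braids
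\[
x=x_{j+1},\qquad y=s_j^{-1}x_js_j .
\]

\begin{lemma}
The space ${\bf V}_A$ is irreducible under $x$ and $y$. Suppose that $A$ and $B$ are $j$-blocks with ${\bf V}_A\cong{\bf V}_B$, and that $A$ is flat. Then $B$ is flat, and $A_j/A_{j-1}$ and $B_j/B_{j-1}$ have the same residues.
\end{lemma}

\prf Put $a=a_j$, $\beta=\zeta^{-1-a/l}$ and $\eta=\zeta^{-(|A_j|-1)/l}$. These depend only on $j$. By (ii), the eigenvalues of $x$ are the numbers $\eta\zeta^{c(b)}$, where $b$ is the free box of a late chain. The eigenvalues of $\beta y$ are the numbers $\eta\zeta^{c(b)-1}$, where $b$ is the free box of an early chain.

If $A$ is bent, the space has dimension one and $x=\beta y$.

If $A$ is flat, the two spectra are disjoint, since the residue just before a left end is not a residue of the strip. We have $V_{(a)}\otimes V=V_{(a+1)}\oplus V_{(a,1)}$, and $s_j^2$ equals $\beta$ on the second summand. The first summand contributes one dimension to ${\bf V}_A$, by the Pieri rule. So $x-\beta y=(s_j^2-\beta)y$ has rank at most one. We now argue as in \cite{BH}. Given a proper nonzero invariant subspace, $x-\beta y$ would vanish on it or on the quotient. Then $x$ and $\beta y$ would have a common eigenvalue. So ${\bf V}_A$ is irreducible.

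The two spectra show whether a block is flat. For a flat block they give the ends of the intervals of residues, and so the intervals themselves. \qed

\noindent{\it Proof of Proposition 4.1:} Let $T\in\cH^{B_r}$. Call two chains $u,v$ with the same order of factors \emph{linked} if $p_vTp_u\ne0$. Since $T$ commutes with the $x_i$, the free boxes of linked chains have the same residue. Let $\delta_t(u,v)$ be the formal sum of the residues of the $t$th strip of $u$, minus that of $v$. The free box is not counted here.

Suppose $u$ and $v$ are linked and refine $j$-blocks $A$ and $B$. The component of $T$ from ${\bf V}_A$ to ${\bf V}_B$ is nonzero, and so by Lemma 4 it is an isomorphism. Every chain $u'$ of $A$, early or late, is therefore linked to some chain $v'$ of $B$. As the free boxes have equal residues in both pairs, $\delta_t(u',v')=\delta_t(u,v)$ for all $t$. If $A$ is flat, Lemma 4 also gives $\delta_j(u,v)=0$.

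By Lemma 3 we can repeat this step until the first chain refines a flat $t$-block, for any chosen $t$. So $\delta_t(u,v)=0$ for every $t$. A chain is determined by the residues of its steps, so $u=v$.

Thus $T$ is diagonal. It preserves each ${\bf V}_A$ and acts there as a scalar, by Lemma 4. It acts by the same scalar on the early chains of $A$. Blocks related by a move share a chain, so by Lemma 3 all these scalars are equal. Hence $e=1$. \qed

\section{Duality}

The isomorphism $Gr(l,n)\cong Gr(k,n)$ sends $q^m\sigma_\nu$ to $q^m\sigma_{\widetilde\nu}$, where $\widetilde\nu$ is the conjugate partition (see \cite{BCF}, \S4). It identifies the chains, their weights, and the operator $L$ for the two Grassmannians. The categories used above are different, however, and the hypotheses of Theorem 1.1 are not symmetric in $k$ and $l$. Applying the theorem to both Grassmannians gives the following.

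\begin{proposition}
The gap of $L$ is $1-\cos(\pi/r)$ in each of these cases.

{\rm (1)} More than $kl-\max(k,l)$ of the factors are $\sigma_1$.

{\rm (2)} The factors are $\sigma_{(1^{a_1})},\dots,\sigma_{(1^{a_{r-1}})},\sigma_1$, with $1\le a_j<l$, and for each $j$ the coefficient of $S_\varrho$ stays positive when $\sigma_{(1^{a_j})}\sigma_1$ is replaced by $\sigma_{(1^{a_j+1})}$. \qed
\end{proposition}

Example 1 rules out this value of the gap for arbitrary products. It remains open whether the gap is always at least an absolute constant times $r^{-2}$.

\end{document}
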